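\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=25mm,bottom=25mm,left=30mm,right=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bq}{\mathbf{q}}

\title{Separating hash families: Minimum cuts and the exact exponent\\ for arbitrary alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A basic problem on separating hash families is to find how fast their size grows with the
alphabets when the number of rows is fixed. Wei and Ge recently found the exponent when all rows
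have the same alphabet. We find it for arbitrary alphabet sizes $q_1,\ldots,q_N$, by means of a
minimum cut theorem for codes.

First, for every $2\le Q\le q_1\cdots q_N$ we construct a code of size $Q^{1-o(1)}$ that avoids,
all at once, every rainbow configuration in which each cut has capacity at least $Q$. For equal
alphabets this is a code of size $q^{k-o(1)}$ without $k$-edge-connected rainbow configurations.
The case $k=2$ is the rainbow cycle problem of Shangguan and Ge.

Second, let $J$ be the least number such that the rows can be divided into $u-1$ groups, each with
product of alphabet sizes at most $J$. We prove that for every type of total weight $u$, the largest
separating hash family has size between $J\exp(-O((\log J)^{2/3}))$ and $O(J)$. Its exponent is
therefore the optimum of a scheduling problem on $u-1$ machines.

Finally, the same codes determine the exponents of parent-identifying codes and of list-decodable
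codes over arbitrary alphabets.
\end{abstract}

\section{Introduction}

Stinson, Wei and Chen \cite{SWC} defined separating hash families as a common setting for several
objects from coding theory and cryptography. We allow each hash function to have its own range.
Such families are called heterogeneous, and Colbourn and Torres-Jim\'enez \cite{CT} used them to
construct covering arrays.

We identify a hash family with the set of columns of its matrix. Write $[q]=\{1,\ldots,q\}$.

\begin{definition}
Let $\bq=(q_1,\ldots,q_N)$ be a vector of integers $q_i\ge2$. A $\bq$-ary code is a set
$\C\subseteq[q_1]\times\cdots\times[q_N]$. Its coordinates are called rows, and $x(i)$ is the entry
of the word $x$ in row $i$. The capacity of $R\subseteq[N]$ is $q(R)=\prod_{i\in R}q_i$, with
$q(\emptyset)=1$.
\end{definition}

\begin{definition}
Let $t\ge2$ and let $w_1,\ldots,w_t$ be positive integers. A code $\C$ is a separating hash family
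of type $\{w_1,\ldots,w_t\}$ if, whenever $C_1,\ldots,C_t\subseteq\C$ are pairwise disjoint and
$|C_j|=w_j$, there is a row $i$ in which the $t$ sets $\{x(i):x\in C_j\}$ are pairwise disjoint.
The largest size of such a $\bq$-ary code is denoted by $C(\bq,\{w_1,\ldots,w_t\})$.
\end{definition}

We always put $u=w_1+\cdots+w_t$. When all $q_i$ equal $q$, we write $C(N,q,\{w_1,\ldots,w_t\})$.
The best known special cases are the following.

\begin{itemize}
\item Type $\{1,\ldots,1\}$ gives $u$-\emph{perfect hash families}. These are separating of every
type of total weight $u$. For equal alphabets their largest size is denoted by $p_u(N,q)$.
\item Type $\{1,w\}$ gives \emph{frameproof codes}.
\item Types $\{1,1,1\}$ and $\{2,2\}$ together give codes with the \emph{identifiable parent
property}.
\end{itemize}

Fix $N$ and the type, and suppose first that the alphabets are equal. Random choice gives families
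of size $\Omega(q^{N/(u-1)})$ \cite{Bl}. In 2008, Blackburn, Etzion, Stinson and Zaverucha
\cite{BESZ} proved the upper bound $O(q^{\lceil N/(u-1)\rceil})$ and asked whether its exponent is
correct. The constant was improved by Bazrafshan and Trung \cite{BT}, and then by the Johnson-type
bound of Shangguan and Ge \cite{SG}. The latter paper also showed that
$q^{2-o(1)}<p_t(t,q)=o(q^2)$ for $t=3,4$, by relating these families to hypergraphs without rainbow
cycles. Wei, Zhang and Ge \cite{WZG} extended the lower bound to all $t$. In 2026, Wei and Ge
answered the question of \cite{BESZ}.

\begin{theorem}[\cite{WG}]\label{thm:WG}
For fixed $N$ and fixed type, $C(N,q,\{w_1,\ldots,w_t\})=q^{\lceil N/(u-1)\rceil-o(1)}$.
\end{theorem}

Their proof eliminates variables from the equations that express agreements between codewords. For a
code of size $q^{k-o(1)}$, it uses $(k-1)(s-1)+1$ agreements among some $s$ codewords. We show that
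$k$-edge-connectivity of the agreements is enough, although it may provide only $ks/2$ of them. This
weaker hypothesis is what allows us to treat unequal alphabets. Our results are as follows.

\subsection{Rainbow patterns and minimum cuts}

\begin{definition}\label{def:pattern}
A rainbow pattern, or simply a pattern, is a tuple $H=(V;E_1,\ldots,E_N)$, where $V$ is a finite set
with $|V|\ge2$ and $E_i\subseteq V$. For $\emptyset\ne U\subsetneq V$ put
\[
\partial U=\{i\in[N]:E_i\text{ meets both }U\text{ and }V\setminus U\}.
\]
The pattern is $Q$-connected if $q(\partial U)\ge Q$ for every such $U$. A copy of $H$ in a code $\C$
is a family $(x_v)_{v\in V}$ of codewords, not necessarily distinct, such that $x_v(i)=x_{v'}(i)$
whenever $v,v'\in E_i$. The copy is trivial if all $x_v$ are equal.
\end{definition}

The word ``rainbow'' records that each row contributes a single set $E_i$. Our main construction is
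the following.

\begin{theorem}\label{thm:cut}
For every $N$ there is a constant $c=c(N)$ with the following property. For every
$\bq=(q_1,\ldots,q_N)$ and every real $Q$ with $2\le Q\le q([N])$, there is a $\bq$-ary code $\C$
with
\[
|\C|\ge Q\exp\bigl(-c(\log Q)^{2/3}\bigr)
\]
in which every copy of every $Q$-connected pattern is trivial.
\end{theorem}

No relation between the $q_i$ is assumed. If $Q=q(R)$ for a set $R$ of rows, then a pattern on two
vertices already forces $|\C|\le Q$. Thus excluding all the larger patterns as well costs only a
factor $Q^{o(1)}$.

For $q_i=q$ and $Q=q^k$, the patterns on two vertices say that distinct codewords agree in fewer than
$k$ rows, as in an MDS code. Theorem \ref{thm:cut} extends this from pairs of codewords to all
$k$-edge-connected hypergraphs. For $k=2$ it recovers the hypergraphs without rainbow cycles that
were asked for in \cite[Open Problem 2]{SG} and constructed in \cite{WZG}.

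For \emph{one} prescribed pattern, the exponent follows from the work of Vrana and Christandl
\cite{VC} on entanglement distillation. Alon, Efremenko and Sudakov \cite{AES} studied a closely
related problem on testing equality in a network. In \cite{VC} the code is designed for the given
hypergraph. The new point of Theorem \ref{thm:cut} is that a single code serves for all patterns,
which is what hashing requires.

\subsection{Separating hash families}

Define
\[
J_u(\bq)=\min_{[N]=R_1\sqcup\cdots\sqcup R_{u-1}}\ \max_{1\le j\le u-1}q(R_j),
\]
where the parts may be empty. The arguments behind the upper bounds of \cite{BT,BESZ,SG} divide the
rows into $u-1$ groups, and $J_u(\bq)$ is the best order of magnitude that such a division can give.
We prove that its exponent is always attained.

\begin{theorem}\label{thm:shf}
Let $J=J_u(\bq)$. For every $\bq$ and every type of total weight $u$,
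\[
J\exp\bigl(-c(N)(\log J)^{2/3}\bigr)\le C(\bq,\{w_1,\ldots,w_t\})\le(u-1)^2J.
\]
In particular, if $q_i=q^{a_i+o(1)}$ for fixed reals $a_i>0$, then
\[
\lim_{q\to\infty}\log_q C(\bq,\{w_1,\ldots,w_t\})
=\min_{[N]=R_1\sqcup\cdots\sqcup R_{u-1}}\ \max_j\sum_{i\in R_j}a_i.
\]
\end{theorem}

The right side is the least time in which $u-1$ identical machines can finish jobs of lengths
$a_1,\ldots,a_N$. Jobs of equal length give Theorem \ref{thm:WG}, now with an error term of the same
shape for all parameters. Random choice gives the average load $(a_1+\cdots+a_N)/(u-1)$, so it has
the right exponent exactly when the jobs can be balanced perfectly. Already for $u=3$ and integer
$a_i$, deciding this is the NP-complete partition problem.

\begin{example}
The largest $3$-perfect hash family with alphabet sizes $q^5,q^4,q^3$ has size $q^{7-o(1)}$. Random
choice gives the exponent $6$. So does Theorem \ref{thm:WG}, whether we view the three rows as twelve
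$q$-ary rows or shrink all three alphabets to size $q^3$.
\end{example}

\subsection{Parent-identifying codes and list-decodable codes}

The definitions are recalled in Section 2. Let $i_t(\bq)$ be the largest size of a $\bq$-ary code
with the $t$-identifiable parent property.

\begin{corollary}\label{cor:ipp}
Let $t\ge2$, $v=\lfloor(t/2+1)^2\rfloor$ and $J=J_v(\bq)$. Then
\[
J\exp\bigl(-O_{N,t}((\log J)^{2/3})\bigr)\le i_t(\bq)\le(v-1)J.
\]
\end{corollary}

The generalized Singleton bound of Shangguan and Tamo \cite{ST} also has the right exponent over
arbitrary alphabets.

\begin{corollary}\label{cor:list}
Let $q_1\le\cdots\le q_N$. Let $\tau\ge0$ and $L\ge1$ be integers such that
$k=N-\tau-\lfloor\tau/L\rfloor\ge1$, and put $Q=q_1\cdots q_k$. The largest $(\tau,L)$-list-decodable
$\bq$-ary code has size between $Q\exp(-c(N)(\log Q)^{2/3})$ and $LQ$.
\end{corollary}

\subsection{Organization}

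Section 2 collects definitions and the results that we quote. Section 3 proves the upper bound in
Theorem \ref{thm:shf}. Section 4 treats one pattern, and Section 5 combines the resulting
constructions to prove Theorem \ref{thm:cut}. Section 6 derives the lower bound in Theorem
\ref{thm:shf} and the two corollaries. Section 7 shows that connectivity between just two vertices
would not suffice in Theorem \ref{thm:cut}. Section 8 lists what remains open.

\section{Preliminaries}

Logarithms without a base are natural.

\subsection{IPP codes and list-decodable codes}

A set $D\subseteq\C$ is a parent set of a word $z$ if for each row $i$ some $x\in D$ has
$x(i)=z(i)$. The code $\C$ has the $t$-identifiable parent property (is $t$-IPP) if, for every word
$z$ that has a parent set of size at most $t$, all such parent sets have a common member.

\begin{lemma}[see \cite{AS} and {\cite[Section 1.2]{SG}}]\label{lem:AS}
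Let $t\ge2$ and $v=\lfloor(t/2+1)^2\rfloor$. A $v$-perfect hash family with at least $v$ words is
$t$-IPP. A $t$-IPP code of length $v-1$ over an alphabet of size $q$ has at most $(v-1)q$ words.
\end{lemma}

A code is $(\tau,L)$-list-decodable if every word is within Hamming distance $\tau$ of at most $L$
codewords.

\subsection{Graph theory}

A graph is $h$-connected if it has more than $h$ vertices and stays connected after the deletion of
any set of fewer than $h$ vertices. We use the following theorem of Lov\'asz, Saks and Schrijver.

\begin{lemma}[\cite{LSS}]\label{lem:LSS}
Let $\Gamma$ be an $h$-connected graph on $[s]$. There are vectors
$c_1,\ldots,c_s\in\mathbb{R}^{s-h}$ such that any $s-h$ of them are linearly independent, and
$\langle c_e,c_f\rangle=0$ whenever $e$ and $f$ are distinct and nonadjacent.
\end{lemma}

The next observation appears in \cite{VC}. We include its short proof.

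\begin{lemma}\label{lem:integer}
The vectors in Lemma \ref{lem:LSS} can be taken in $\Z^{s-h}$.
\end{lemma}

\begin{proof}
Each vertex has at most $s-h-1$ other vertices not adjacent to it, so their vectors are linearly
independent. Choose rational vectors $r_e$ close to $c_e$. For $e=1,\ldots,s$ in turn, let $c'_e$ be
the projection of $r_e$ onto the orthogonal complement of
$\{c'_f:f<e,\ f\text{ not adjacent to }e\}$. The vectors $c'_e$ are rational and satisfy the
orthogonality conditions. By the independence just noted and induction on $e$, they tend to $c_e$
when $(r_1,\ldots,r_s)$ tends to $(c_1,\ldots,c_s)$. For a close enough choice, any $s-h$ of them are
therefore independent. Now clear denominators.
\end{proof}

\subsection{Some lemmas}

The first statement is Gordan's lemma; see \cite[Section 16.4]{Sch}.

\begin{lemma}\label{lem:gordan}
The nonnegative integer solutions of a finite system of homogeneous weak linear inequalities with
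integer coefficients are the nonnegative integer combinations of finitely many such solutions.
\end{lemma}

For $R\subseteq[N]$, an $R$-class of a code is a maximal nonempty set of codewords that agree in all
rows of $R$.

\begin{lemma}\label{lem:prune}
Let $R_1,\ldots,R_l\subseteq[N]$ and $m\ge1$. If $|\C|>(m-1)\sum_jq(R_j)$, then $\C$ has a nonempty
subcode in which every $R_j$-class has at least $m$ words, for each $j$.
\end{lemma}

\begin{proof}
As long as some $R_j$-class of the remaining code has fewer than $m$ words, delete it. For each $j$
this happens at most $q(R_j)$ times, so some word survives.
\end{proof}

\section{The upper bound for arbitrary alphabets}

This is the usual argument of grouping rows \cite{BT,BESZ,SG}. We do not optimize the constant.

\begin{lemma}\label{lem:upper}
$C(\bq,\{w_1,\ldots,w_t\})\le(u-1)^2J_u(\bq)$.
\end{lemma}

\begin{proof}
Let $R_1,\ldots,R_{u-1}$ be a partition attaining $J_u(\bq)$, and let $\C$ be a code with more than
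$(u-1)^2J_u(\bq)$ words. By Lemma \ref{lem:prune} we may pass to a nonempty subcode whose
$R_j$-classes all have at least $u$ words.

The complete $t$-partite graph with parts of sizes $w_1,\ldots,w_t$ is connected. List its vertices as
$v_0,\ldots,v_{u-1}$ so that each $v_j$ with $j\ge1$ has a neighbor $v_{\pi(j)}$ with $\pi(j)<j$.
Choose any word $x_0$. For $j=1,\ldots,u-1$, choose $x_j$ in the $R_j$-class of $x_{\pi(j)}$ and
different from $x_0,\ldots,x_{j-1}$. The parts of the graph divide these $u$ words into sets of sizes
$w_1,\ldots,w_t$. Every row belongs to some $R_j$, and in that row the words $x_j$ and $x_{\pi(j)}$,
which lie in different sets, agree. Hence $\C$ is not separating.
\end{proof}

\section{A construction for one pattern}

In this section the pattern $H=(V;E_1,\ldots,E_N)$ is fixed, and capacities are replaced by
dimensions. Call a vector $(a;k)=(a_1,\ldots,a_N;k)$ of nonnegative integers \emph{feasible} for $H$
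if
\begin{equation}\label{eq:feasible}
\sum_{i\in\partial U}a_i\ge k\qquad\text{for all }\emptyset\ne U\subsetneq V.
\end{equation}

\begin{definition}
Let $p$ be a prime. An $(a;k)$-test for $H$ over $\F_p$ consists of linear maps
$L_i:\F_p^k\to\F_p^{a_i}$, $i\in[N]$, and a coloring $\chi$ of $\F_p^k$, with the following property.
If the vectors $x_v\in\F_p^k$, $v\in V$, all have the same color and $L_ix_v=L_ix_{v'}$ whenever
$v,v'\in E_i$, then all $x_v$ are equal.
\end{definition}

We begin with the multiples of one feasible vector. The next lemma is the construction of Vrana and
Christandl \cite{VC}, recast as a coloring in the manner of Behrend \cite{Be}.

\begin{lemma}\label{lem:ray}
Let $(b;h)$ be feasible for $H$, with $h\ge1$. There is a constant $A_0=A_0(H,b,h)$ such that, for
every $m\ge1$ and every prime $p$, there is an $(mb;mh)$-test for $H$ over $\F_p$ with at most
$A_0^{\,m}p^{A_0}$ colors.
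\end{lemma}

\begin{proof}
Let $S$ be the family consisting of $b_i$ labeled copies of each nonempty $E_i$, and put $s=|S|$. By
\eqref{eq:feasible} with $U=\{v\}$, every vertex $v$ lies in at least $h$ members of $S$. In
particular $s\ge h$.

We claim that there are column vectors $c_e\in\Z^{s-h}$, $e\in S$, any $s-h$ of them independent,
such that
\begin{equation}\label{eq:orth}
\langle c_e,c_f\rangle=0\qquad\text{whenever }e\cap f=\emptyset.
\end{equation}
For $s=h$ take the zero vector of the zero space. For $s>h$, join two members of $S$ when they
intersect. By Lemmas \ref{lem:LSS} and \ref{lem:integer}, it suffices to check that this graph is
$h$-connected. Suppose that deleting fewer than $h$ members disconnects it, and let $U$ be the union
of the members in one component. Then $\emptyset\ne U\subsetneq V$, and only deleted members meet both
$U$ and $V\setminus U$. This contradicts \eqref{eq:feasible} and proves the claim.

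The space
\[
D=\Bigl\{y\in\mathbb{Q}^S:\sum_{e\in S}y_ec_e=0\Bigr\}
\]
has dimension $h$. Since any $s-h$ of the $c_e$ are independent,
\begin{equation}\label{eq:mds}
\text{a vector of $D$ with at least $h$ zero entries is zero.}
\end{equation}
Let $G$ be an integer $s\times h$ matrix whose columns form a basis of $D$, and let $g_e$ be its row
indexed by $e$. Then $\sum_ec_eg_e=0$.

Identify $\F_p^{mh}$ with the set of $h\times m$ integer matrices $X$ with entries in
$\{0,\ldots,p-1\}$. If $E_i$ is empty, put $L_i=0$. Otherwise let $L_iX\in\F_p^{mb_i}$ be the list of
the vectors $g_eX\bmod p$, where $e$ runs over the $b_i$ copies of $E_i$. Color $X$ by
\[
\chi(X)=\bigl(\lfloor GX/p\rfloor,\ XX^{\mathsf T}\bigr),
\]
where the products are computed over $\Z$ and the floor is taken entrywise. If $B$ is the largest
$\ell_1$-norm of a row of $G$, the number of colors is at most $(2B+1)^{sm}(mp^2)^{h^2}$. This is at
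most $A_0^{\,m}p^{A_0}$ for a suitable $A_0$.

Suppose that the matrices $X_v$ have the same color and that $L_iX_v=L_iX_{v'}$ whenever
$v,v'\in E_i$. Let $W$ be the common value of $X_vX_v^{\mathsf T}$. For $e\in S$ and $v,v'\in e$, the
integer vectors $g_eX_v$ and $g_eX_{v'}$ have the same remainders and the same quotients on division
by $p$. So they are equal, and we denote this row vector by $z_e$. If $e$ and $f$ contain a common
vertex $v$, which includes the case $e=f$, then
\[
\langle z_e,z_f\rangle=g_eX_vX_v^{\mathsf T}g_f^{\mathsf T}=g_eWg_f^{\mathsf T}.
\]
By \eqref{eq:orth}, the other pairs $e,f$ contribute nothing to either double sum below. Hence, with
the Frobenius norm and any $v\in V$,
\[
\Bigl\|\sum_ec_ez_e\Bigr\|^2
=\sum_{e,f}\langle c_e,c_f\rangle\langle z_e,z_f\rangle
=\sum_{e,f}\langle c_e,c_f\rangle\,g_eWg_f^{\mathsf T}
=\Bigl\|\sum_ec_eg_eX_v\Bigr\|^2=0.
\]
Thus the matrix $Z$ with rows $z_e$ has all its columns in $D$. For each $v$, the columns of
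$Z-GX_v$ lie in $D$ and vanish at the members of $S$ containing $v$, of which there are at least $h$.
By \eqref{eq:mds}, $GX_v=Z$. As $G$ has independent columns, all $X_v$ are equal.
\end{proof}

To allow arbitrary ratios between the alphabet sizes, we need a constant that does not depend on the
feasible vector.

\begin{lemma}\label{lem:test}
There is a constant $A=A(H)\ge1$ such that, for every feasible $(a;k)$ and every prime $p$, there is
an $(a;k)$-test for $H$ over $\F_p$ with at most $A^kp^A$ colors.
\end{lemma}

\begin{proof}
An $(a;k)$-test and an $(a';k')$-test give an $(a+a';k+k')$-test: take direct sums of the maps and
the product of the colorings. Also, for every $a$ there is an $(a;0)$-test with one color.

By Lemma \ref{lem:gordan} there are feasible vectors $(b^{(j)};h_j)$, $1\le j\le l$, depending only on
$H$, such that every feasible $(a;k)$ equals $\sum_jm_j(b^{(j)};h_j)$ with integers $m_j\ge0$. A
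summand with $m_jh_j=0$ needs one color. For any other summand we have $m_j\le k$, and Lemma
\ref{lem:ray} gives a test with at most $A_j^{\,k}p^{A_j}$ colors, where $A_j\ge1$ depends only on
$H$. The direct sum of these $l$ tests is the required test.
\end{proof}

\section{A construction for all patterns}

If several tests use the same linear maps, they can be combined by taking the product of their
colorings. This corresponds to intersecting translates of solution-free sets, as in
\cite{AFS,SG,WG}. The maps in Lemma \ref{lem:test}, however, depend on the pattern.

We therefore make the maps polynomial in a variable $T$, and assign to each pattern a point at which
they specialize to the maps of its test. A copy of the pattern is then examined at the first Taylor
coefficient, at that point, where its members differ. Arguments by the first differing digit are
familiar for a single expansion; see \cite{KSW} for a recent one. Here the same message is expanded at
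many points, and every expansion sees the whole message.

\begin{lemma}\label{lem:glue}
Let $H_1,\ldots,H_M$ be patterns and let $p\ge M$ be a prime. Suppose that each $H_j$ has an
$(a;k)$-test over $\F_p$ with at most $K$ colors, for the same vector $(a;k)$. Then for every $d\ge1$
there are a set $\mathcal{F}$ with
\[
|\mathcal{F}|\ge p^{kd}K^{-Md}
\]
and maps $\phi_i:\mathcal{F}\to\F_p^{a_i(d+M)}$, $i\in[N]$, with the following property. If
$(V;E_1,\ldots,E_N)$ is one of the $H_j$, and $f_v\in\mathcal{F}$, $v\in V$, satisfy
$\phi_i(f_v)=\phi_i(f_{v'})$ whenever $v,v'\in E_i$, then all $f_v$ are equal.
\end{lemma}

\begin{proof}
Let $L_i^{(j)}$ and $\chi_j$ be the matrices and the coloring of the test for $H_j$. Choose distinct
$\alpha_1,\ldots,\alpha_M\in\F_p$. By Lagrange interpolation of each entry, there are $a_i\times k$
matrices $L_i(T)$ of polynomials of degree less than $M$ such that
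\[
L_i(\alpha_j)=L_i^{(j)}\qquad(i\in[N],\ j\in[M]).
\]
Let $\mathcal{P}$ be the set of vectors $f\in\F_p[T]^k$ whose entries have degree less than $d$, so
that $|\mathcal{P}|=p^{kd}$. Define
\[
\phi_i(f)=L_i(T)f(T).
\]
This is a vector of $a_i$ polynomials of degree less than $d+M$, which we identify with its list of
coefficients.

For each $j$, write $f\in\mathcal{P}$ uniquely as
\[
f(T)=\sum_{r=0}^{d-1}f^{[j,r]}(T-\alpha_j)^r,\qquad f^{[j,r]}\in\F_p^k.
\]
Color $f$ by the list of all $\chi_j(f^{[j,r]})$ with $j\in[M]$ and $0\le r<d$. There are at most
$K^{Md}$ colors. Let $\mathcal{F}$ be a largest color class; it has the stated size.

Suppose that $(f_v)$ satisfies the equations of $H_j=(V;E_1,\ldots,E_N)$ and is not constant. Let $r$
be the least index for which the vectors $f_v^{[j,r]}$, $v\in V$, are not all equal. For
$v,v'\in E_i$, the choice of $r$ gives
\[
f_v-f_{v'}=(T-\alpha_j)^rg(T),\qquad g\in\F_p[T]^k,\qquad g(\alpha_j)=f_v^{[j,r]}-f_{v'}^{[j,r]}.
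\]
From $\phi_i(f_v)=\phi_i(f_{v'})$ we get $L_i(T)g(T)=0$, because $\F_p[T]$ has no zero divisors.
Setting $T=\alpha_j$ yields
\[
L_i^{(j)}f_v^{[j,r]}=L_i^{(j)}f_{v'}^{[j,r]}.
\]
By the definition of $\mathcal{F}$, the vectors $f_v^{[j,r]}$ have the same color under $\chi_j$. The
test for $H_j$ now shows that they are all equal, contrary to the choice of $r$.
\end{proof}

It is enough to apply this lemma to a bounded number of patterns.

\begin{lemma}\label{lem:finite}
Suppose that in a code $\C$ every copy of every $Q$-connected pattern with at most $2^N$ vertices is
trivial. Then the same holds for all $Q$-connected patterns.
\end{lemma}

\begin{proof}
Let $(x_v)$ be a copy of a $Q$-connected pattern $H$. Call two vertices twins if they lie in exactly
the same sets $E_i$. If $v\ne v'$ are twins, then $x_v$ and $x_{v'}$ agree in all rows of
$\partial\{v\}$, a set of capacity at least $Q$. They thus form a copy of a $Q$-connected pattern on
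two vertices, and so $x_v=x_{v'}$.

Contract each class of twins to a vertex. At most $2^N$ vertices remain. If only one remains, we are
done. Otherwise each cut of the contracted pattern comes from a cut of $H$ with the same set
$\partial U$, so the contracted pattern is $Q$-connected. The words $x_v$ give a copy of it, and this
copy is trivial.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:cut}}]
All implied constants depend only on $N$. We may assume that $Q$ is large in terms of $N$, since for
bounded $Q$ a single codeword suffices once $c$ is large enough.

Let $H_1,\ldots,H_M$ be all the $Q$-connected patterns on the vertex sets $[s]$ with $2\le s\le2^N$.
Then $M=O(1)$, and there is $A=O(1)$ with $A\ge A(H_j)$ for all $j$. Since $Q\le q([N])$, the list
contains the pattern $H^*$ with $V=E_1=\cdots=E_N=[2]$.

Put $\Lambda=(\log Q)^{1/3}$ and $d=\lceil\Lambda\rceil$, and choose a prime $p$ with
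$e^\Lambda\le p\le2e^\Lambda$. For large $Q$ we have $p\ge M$. Set
\[
P=p^{d+M},\qquad a_i=\Bigl\lfloor\frac{\log q_i}{\log P}\Bigr\rfloor,\qquad
k=\Bigl\lfloor\frac{\log Q}{\log P}\Bigr\rfloor-N.
\]
Then $\log P=\Theta(\Lambda^2)$ and $k=\Theta(\Lambda)$, and in particular $k\ge1$. If $q(R)\ge Q$,
then
\[
\sum_{i\in R}a_i\ge\frac{\log q(R)}{\log P}-N\ge k.
\]
Hence $(a;k)$ is feasible for every $H_j$. By Lemma \ref{lem:test}, we may apply Lemma \ref{lem:glue}
with $K=A^kp^A$. Let $\mathcal{F}$ and $\phi_1,\ldots,\phi_N$ be the resulting set and maps.

The codomain of $\phi_i$ has $P^{a_i}\le q_i$ elements, so we may identify it with a subset of
$[q_i]$. Let
\[
\C=\{(\phi_1(f),\ldots,\phi_N(f)):f\in\mathcal{F}\}.
\]
Lemma \ref{lem:glue} for the pattern $H^*$ says that distinct $f$ give distinct words, so
$|\C|=|\mathcal{F}|$. The same lemma says that every copy of any $H_j$ in $\C$ is trivial, and Lemma
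\ref{lem:finite} extends this to all $Q$-connected patterns. Finally,
\begin{align*}
\log|\C|&\ge kd\log p-Md\,(k\log A+A\log p)\\
&=k\log P-kM\log p-Md\,(k\log A+A\log p)\\
&\ge\log Q-(N+1)\log P-O(\Lambda^2)\\
&=\log Q-O(\Lambda^2).\qedhere
\end{align*}
\end{proof}

\section{Applications to hash families and related codes}

All three applications come from cutting a set of codewords repeatedly until only single words are
left.

\begin{lemma}\label{lem:split}
Let $\C$ be a code as in Theorem \ref{thm:cut}, and let $X$ be a set of $n\ge1$ distinct codewords.
For each $i\in[N]$, let $E_i\subseteq X$ be a set of words that agree in row $i$. Then there are sets
$R_1,\ldots,R_{n-1}\subseteq[N]$, each of capacity less than $Q$, such that each $i$ belongs to
exactly $\max\{|E_i|-1,0\}$ of them.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. For $n\ge2$, the pattern $(X;E_1,\ldots,E_N)$
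has a nontrivial copy in $\C$, so $q(\partial U)<Q$ for some $\emptyset\ne U\subsetneq X$. Apply the
induction hypothesis to $U$ with the sets $E_i\cap U$, and to $X\setminus U$ with the sets
$E_i\setminus U$. This gives $n-2$ sets of rows, to which we add $\partial U$. A row $i\in\partial U$
is used
\[
(|E_i\cap U|-1)+(|E_i\setminus U|-1)+1=|E_i|-1
\]
times. For any other row, $E_i$ lies on one side of the cut, and the count follows from the induction
hypothesis.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:shf}}]
The upper bound is Lemma \ref{lem:upper}. Since $2\le J\le q([N])$, we may take the code $\C$ of
Theorem \ref{thm:cut} with $Q=J$. It suffices to show that $\C$ is $u$-perfect. Otherwise there is a
set $X$ of $u$ codewords such that in each row $i$ some pair $E_i\subseteq X$ agrees. Lemma
\ref{lem:split} then gives a partition of $[N]$ into $u-1$ sets, all of capacity less than $J$. This
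contradicts the definition of $J$. The formula for the limit follows by taking logarithms.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:ipp}}]
For large $J$, the $v$-perfect hash family just constructed has at least $v$ words, so it is $t$-IPP
by Lemma \ref{lem:AS}. For bounded $J$ one word suffices.

For the upper bound, take a partition $R_1,\ldots,R_{v-1}$ attaining $J$ and regard the restriction of
a codeword to $R_j$ as one symbol. This gives a code of the same size and of length $v-1$, over an
alphabet of size $J$. A parent set of a word in the grouped code is also a parent set of that word in
the original code. Hence the $t$-IPP property is preserved, and Lemma \ref{lem:AS} applies.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:list}}]
The upper bound is the argument of \cite{ST}. In a code with more than $LQ$ words, some $L+1$ words
agree in the first $k$ rows. There are $\tau+\lfloor\tau/L\rfloor\ge(L+1)\lfloor\tau/L\rfloor$ other
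rows, so we can assign $\lfloor\tau/L\rfloor$ of them to each of these words, disjointly. Let $z$
agree with each word in the first $k$ rows and in the rows assigned to that word. Then all $L+1$ words
are within distance $\tau$ of $z$.

For the lower bound, take the code of Theorem \ref{thm:cut}. Suppose that a set $X$ of $L+1$ codewords
lies within distance $\tau$ of a word $z$. Put $E_i=\{x\in X:x(i)=z(i)\}$, so that
$\sum_i|E_i|\ge(L+1)(N-\tau)$. A set of rows of capacity less than $Q$ has at most $k-1$ elements.
Lemma \ref{lem:split} therefore gives
\[
L(k-1)\ge\sum_{i=1}^N(|E_i|-1)\ge LN-(L+1)\tau.
\]
This says that $\lfloor\tau/L\rfloor+1\le\tau/L$, which is false.
\end{proof}

\section{Connectivity between two vertices is not enough}

Let all alphabets have size $q$. In view of Menger's theorem, one might hope for a stronger form of
Theorem \ref{thm:cut}: a code of size $q^{k-o(1)}$ in which no two distinct words are joined by $k$
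paths of agreements, with all agreements in different rows. This fails already for $k=3$.

\begin{proposition}
Let $m=\lceil\sqrt q\rceil+1$. Every code $\C\subseteq[q]^5$ with at least $2mq^2$ words contains
either two distinct words that agree in at least three rows, or four distinct words $x,y,x',y'$ with
\[
x(4)=y(4),\quad x(5)=y(5),\quad x(1)=x'(1),\quad x'(2)=y'(2),\quad y'(3)=y(3).
\]
\end{proposition}

\begin{proof}
Assume that distinct words agree in at most two rows. By Lemma \ref{lem:prune}, we may assume that
all $\{4,5\}$-classes and all $\{1,3\}$-classes have at least $m$ words. Fix a $\{4,5\}$-class $X$.
There are at least $m(m-1)>q$ pairs $(x,x')$ such that $x\in X$, $x'\ne x$, and $x'$ agrees with $x$
in rows $1$ and $3$. Hence two different such pairs $(x,x')$ and $(y,y')$ have $x'(2)=y'(2)$, and the
five equations hold.

If $x=y$, then the distinct words $x',y'$ agree in rows $1,2,3$. So $x\ne y$. Neither $x'$ nor $y'$
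lies in $X$, since it would then agree with $x$ or $y$, respectively, in four rows. Finally
$x'\ne y'$, since otherwise $x$ and $y$ agree in rows $1,3,4,5$.
\end{proof}

\begin{remark}
Each of the two alternatives alone is avoided by a code of size $\Omega(q^3)$. For the first, use a
Reed--Solomon code. For the second, use the words whose first three entries are equal. So Lemma
\ref{lem:glue} really needs tests that force all the vertices of a pattern to coincide.
\end{remark}

\section{Concluding remarks}

We have determined the exponent of separating hash families with a fixed number of rows, for every
type and all alphabet sizes. Two steps lead to this result. The first is to see that a set of
unseparated codewords always contains a highly connected pattern. The second is polynomial
interpolation, which lets every pattern use its own linear code and still produces one hash family.

Our results concern exponents, and they do not determine the order of magnitude. In particular, we do
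not settle the question of Shangguan and Ge \cite[Open Problem 1]{SG} whether
$p_3(N,q)=o(q^{\lceil N/2\rceil})$ for odd $N\ge5$. We end with three problems.

\vspace{8pt}
\textbf{Open Problem 1.}
Can the exponent $2/3$ in Theorems \ref{thm:cut} and \ref{thm:shf} be replaced by Behrend's exponent
$1/2$? Some loss is unavoidable, since $p_3(3,q)=o(q^2)$ by the $(6,3)$-theorem \cite{RS,SG}.

\vspace{8pt}
\textbf{Open Problem 2.}
For which reals $a_1,\ldots,a_N$ does the largest $u$-perfect hash family with
$q_i=\lceil q^{a_i}\rceil$ have size $\Theta(J_u(\bq))$?

\vspace{8pt}
\textbf{Open Problem 3.}
The proof of Lemma \ref{lem:glue} applies unchanged to patterns with several sets in each row, which
are the configurations of the Brown--Erd\H{o}s--S\'os problem (see \cite{KSW}). Which of these
patterns have tests with $p^{o(1)}$ colors?

\begin{thebibliography}{99}

\bibitem{AES} N. Alon, K. Efremenko and B. Sudakov, Testing equality in communication graphs,
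\emph{IEEE Trans. Inform. Theory} 63 (2017), 7569--7574.

\bibitem{AFS} N. Alon, E. Fischer and M. Szegedy, Parent-identifying codes,
\emph{J. Combin. Theory Ser. A} 95 (2001), 349--359.

\bibitem{AS} N. Alon and U. Stav, New bounds on parent-identifying codes: the case of multiple
parents, \emph{Combin. Probab. Comput.} 13 (2004), 795--807.

\bibitem{BT} M. Bazrafshan and T. van Trung, Bounds for separating hash families,
\emph{J. Combin. Theory Ser. A} 118 (2011), 1129--1135.

\bibitem{Be} F. A. Behrend, On sets of integers which contain no three terms in arithmetical
progression, \emph{Proc. Nat. Acad. Sci. U.S.A.} 32 (1946), 331--332.

\bibitem{Bl} S. R. Blackburn, Perfect hash families: probabilistic methods and explicit
constructions, \emph{J. Combin. Theory Ser. A} 92 (2000), 54--60.

\bibitem{BESZ} S. R. Blackburn, T. Etzion, D. R. Stinson and G. M. Zaverucha, A bound on the size of
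separating hash families, \emph{J. Combin. Theory Ser. A} 115 (2008), 1246--1256.

\bibitem{CT} C. J. Colbourn and J. Torres-Jim\'enez, Heterogeneous hash families and covering arrays,
\emph{Contemp. Math.} 523 (2010), 3--15.

\bibitem{KSW} X. Kong, C. Shangguan and X. Wang, A near-quadratic lower bound for the
Brown--Erd\H{o}s--S\'os $(9,6)$-problem, arXiv:2611.05261 (2026).

\bibitem{LSS} L. Lov\'asz, M. Saks and A. Schrijver, Orthogonal representations and connectivity of
graphs, \emph{Linear Algebra Appl.} 114/115 (1989), 439--454; correction, 313 (2000), 101--105.

\bibitem{RS} I. Z. Ruzsa and E. Szemer\'edi, Triple systems with no six points carrying three
triangles, in \emph{Combinatorics (Keszthely, 1976)}, Vol. II, North-Holland, 1978, 939--945.

\bibitem{Sch} A. Schrijver, \emph{Theory of Linear and Integer Programming}, Wiley, 1986.

\bibitem{SG} C. Shangguan and G. Ge, Separating hash families: A Johnson-type bound and new
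constructions, \emph{SIAM J. Discrete Math.} 30 (2016), 2243--2264; arXiv:1601.04807.

\bibitem{ST} C. Shangguan and I. Tamo, Generalized Singleton bound and list-decoding Reed--Solomon
codes beyond the Johnson radius, \emph{SIAM J. Comput.} 52 (2023), 684--717.

\bibitem{SWC} D. R. Stinson, R. Wei and K. Chen, On generalized separating hash families,
\emph{J. Combin. Theory Ser. A} 115 (2008), 105--120.

\bibitem{VC} P. Vrana and M. Christandl, Entanglement distillation from
Greenberger--Horne--Zeilinger shares, \emph{Comm. Math. Phys.} 352 (2017), 621--627.

\bibitem{WG} X. Wei and G. Ge, Separating hash families with large universe II,
arXiv:2610.41353 (2026).

\bibitem{WZG} X. Wei, X. Zhang and G. Ge, Separating hash families with large universe,
\emph{J. Combin. Theory Ser. A} (2025), 106075; arXiv:2310.19440.

\end{thebibliography}

\end{document}
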